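\documentclass[english,11pt,a4paper]{smfart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Isochronous centers by comparison of areas]{Isochronous Hamiltonian centers by comparison of areas and the Jarque--Villadelprat conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cresson and Palafox used mould calculus to obtain two conditions on the resonant coefficients of a planar polynomial Hamiltonian system, each meant to exclude an isochronous center. We give a proof of a few lines, valid in every degree, which compares the region inside an orbit with the disc of the same area. It needs no normal form, no period constant and no induction. One condition is proved as printed. In the other, the printed inequality has to be reversed. This change is unavoidable: we give a system of degree $14$ with an isochronous center which satisfies the printed inequality. The same system disproves the Jarque--Villadelprat conjecture.
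\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and main results}

\section{Isochronous centers in even degree}

A real polynomial $H(x,y)$ of degree $d+1$ defines a Hamiltonian vector field of degree $d$,
\[
X=-\partial_yH\,\partial_x+\partial_xH\,\partial_y .
\]
A center of $X$ is \emph{isochronous} if all the orbits near it have the same minimal period. The following statement goes back to Jarque and Villadelprat \cite{JV}.

\medskip
\noindent\textbf{Conjecture.} \emph{If $d$ is even, then $X$ has no isochronous center.}
\medskip

It holds for $d=2$ \cite{Loud} and for $d=4$ \cite{JV}. In arbitrary degree, Schuman \cite{Sch} treated homogeneous nonlinearities (see also \cite{Cr}), and Chen, Romanovski and Zhang \cite{CRZ} treated nonlinearities whose terms all have even degree. The main theorem of Cresson and Palafox \cite[Theorem 1]{CP} extends the latter case by placing conditions on the resonant coefficients only. This is the theorem that we reprove.

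The earlier arguments are of two kinds. Global ones study the complex level curves of $H$ \cite{Ga,DY}. Local ones compute an obstruction to linearization: a Birkhoff coefficient in \cite{Sch}, a period constant in \cite{CRZ}, a term of the \'Ecalle--Vallet correction \cite{EV} in \cite{Cr,CP}. Buzzi, Carvalho and Gasull \cite{BCG} give an algorithm for all the period constants, and Treschev \cite{Tr1,Tr2} gives all the isochronicity conditions explicitly. In these local approaches one first derives a formula and then reads off a sign.

The theorem needs only the sign, and the sign has a direct explanation: among sets of a given area, a sublevel set of $H$ gives the smallest integral of $H$.

\section{Main results}

Assume that $H=\frac12(x^2+y^2)+\cdots$ and put $z=x+iy$. We write
\[
F=2H=|z|^2+G,\qquad G=\sum_{a+b\geq3}c_{a,b}\,z^a\bar z^b,\qquad c_{b,a}=\overline{c_{a,b}} .
\]
The field splits into homogeneous components, $X=X_{lin}+X_2+\dots+X_d$, where $X_r$ comes from the part of $G$ of degree $r+1$ and vanishes exactly when that part does. With the indexing of \cite{CP}, the equation of motion is
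\begin{equation}\label{form}
\dot z=i\,\partial_{\bar z}F=iz+\sum_{r=2}^{d}\sum_{j=0}^{r}p_{r-j-1,j}\,z^{r-j}\bar z^{j}.
\end{equation}
The \emph{resonant coefficients} are the $p_{j,j}$, $j\geq1$. The coefficient $p_{j,j}$ belongs to $X_{2j+1}$, and is zero if $2j+1>d$.

\begin{theorem}\label{main}
Let $X\neq X_{lin}$ be a real polynomial Hamiltonian vector field of the form \eqref{form}, of any degree. The center at the origin is not isochronous in either of the following cases:
\begin{itemize}
\item[a)] for some $r\geq1$, we have $p_{j,j}=0$ for $1\leq j<r$ and $\im p_{r,r}<0$;
\item[b)] $p_{j,j}=0$ for all $j\geq1$.
\end{itemize}
\end{theorem}

For $d=2n$, case b) is exactly case b) of \cite[Theorem 1]{CP}. It contains the fields $X_{lin}+X_2+X_4+\dots+X_{2n}$ of \cite{CRZ}. Case a) is stated in \cite{CP} for $d=2n$ and $r<n-1$, two restrictions that we do not need.

\emph{However, case a) is printed in \cite{CP} with the inequality $\im p_{r,r}>0$. We do not prove that statement, because it is false.} It results from a sign error in the Fundamental Lemma of \cite{CP} (see Remark \ref{sign}), and Theorem \ref{counter} below gives a counterexample. Throughout, we refer to the arXiv version of \cite{CP}.

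The identity that proves Theorem \ref{main} also locates the first nonzero resonant coefficient.

\begin{theorem}\label{first}
Let $X\neq X_{lin}$ have the form \eqref{form}, and let $X_k$ be its first nonzero nonlinear component. If the origin is isochronous, then $p_{j,j}=0$ for $1\leq j<k-1$ and
\[
\im p_{k-1,k-1}=\frac{k(k+1)}{2}\sum_{a+b=k+1}|c_{a,b}|^2>0 .
\]
In particular, $X_{2k-1}\neq0$.
\end{theorem}

We claim only the proof of this statement. The formula expresses the vanishing of a period constant, and it plays the role of the Fundamental Lemma of \cite{CP} and of the criterion of \cite{CRZ}. It gives the other nonisochronicity results of \cite{CP}.

\begin{cor}\label{gaps}
Let $X\neq X_{lin}$ have the form \eqref{form}. The origin is not isochronous in each of the following cases:
\begin{itemize}
\item[i)] the degrees of the nonzero nonlinear components lie in a union of intervals $[a_j,b_j]$ with $2\leq a_j\leq b_j\leq2a_j-2$ and $a_{j+1}\geq2b_j$;
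\item[ii)] for some $l\geq1$, we have $X_r=0$ for $2\leq r\leq l$, and $\im p_{l,l}<0$;
\item[iii)] for some $l\geq1$, we have $X_r=0$ for $2\leq r\leq l$ and for $2l<r<4l-1$, and $\im p_{2l-1,2l-1}<0$.
\end{itemize}
\end{cor}

Case i) contains Theorems 2 and 3 of \cite{CP}. Cases ii) and iii) contain Theorem 4 of \cite{CP}, after the same correction of sign.

Our last result shows that the sign has to be corrected even when the degree is even.

\begin{theorem}\label{counter}
Let
\[
H_0(x,y)=\frac{xy}{8}\Big(4\,(x^4y-x)^2+(2+x-3x^4y)^2\Big).
\]
For every even $m\geq2$, the vector field of $H_m(x,y)=H_0(x,y+x^m)$ has even degree $3m+8$ and an isochronous center at $(1,0)$. An area-preserving affine change of coordinates puts it in the form \eqref{form} with $\im p_{1,1}>0$.
\end{theorem}

For $m=2$ the degree is $14$, and the printed condition a) of \cite{CP} holds with $n=7$ and $r=1$. The Jarque--Villadelprat conjecture is therefore false as well. We know of no earlier counterexample; the conjecture is treated as open in the recent paper of Dong and Yang \cite{DY}.

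\section{Plan of the paper}

Part \ref{areas} establishes one integral identity for isochronous centers. Part \ref{proofs} deduces Theorems \ref{main} and \ref{first} from it and verifies the counterexample. Part \ref{conclusion} lists what remains open. The proof of Theorem \ref{main} consists of Lemmas \ref{period} and \ref{fund}, formula \eqref{moment} and the first section of Part \ref{proofs}. No result from the references is used in any proof.

\part{Areas and isochronous centers}\label{areas}
\setcounter{section}{0}

\section{The area inside an orbit}

Write $z=\sqrt s\,e^{i\theta}$. The area element is $dA=\frac12\,ds\,d\theta$, and along the flow
\[
\dot\theta=\frac{x\,\partial_xH+y\,\partial_yH}{x^2+y^2}=\partial_sF=1+O(\sqrt s).
\]
Fix a disc $U=\{|z|^2<s_0\}$ on which $\partial_sF\geq\frac12$. For $0<h<s_0/2$, put
\[
D_h=\{|z|^2<h\},\qquad \Omega_h=\{z\in U:\ F(z)<h\}.
\]
The function $F$ increases along each ray of $U$, and $F\geq s/2$. Hence $\Omega_h=\{s<S(h,\theta)\}$, where $S\leq2h$ is the solution of $F=h$ on the ray of angle $\theta$. By the implicit function theorem, $S$ is smooth and $\partial_hS=1/\partial_sF$. The boundary of $\Omega_h$ is a periodic orbit.

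The next lemma is the classical relation between period and area (see \cite{Ar}).

\begin{lem}\label{period}
If the origin is isochronous, then $\area\Omega_h=\pi h$ for all small $h>0$.
\end{lem}

\begin{proof}
The period of the orbit $\partial\Omega_h$ is
\[
T(h)=\int_0^{2\pi}\frac{d\theta}{\partial_sF}=\int_0^{2\pi}\partial_hS\,d\theta=2\,\frac{d}{dh}\area\Omega_h .
\]
The first integral tends to $2\pi$ as $h\to0$, so a constant period equals $2\pi$. The area tends to $0$ with $h$, and the lemma follows.
\end{proof}

\section{The fundamental identity}

Let $M(h)$ be the integral of $G$ over $D_h$. The monomials $z^a\bar z^b$ with $a\neq b$ have integral zero. By \eqref{form}, $p_{j,j}=i(j+1)c_{j+1,j+1}$, which is purely imaginary. Therefore
\begin{equation}\label{moment}
M(h)=\int_{D_h}G\,dA=\pi\sum_{j\geq1}\frac{\im p_{j,j}}{(j+1)(j+2)}\,h^{j+2}.
\end{equation}
We write $\triangle$ for the symmetric difference of two sets.

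\begin{lem}[Fundamental identity]\label{fund}
If the origin is isochronous, then for all small $h>0$,
\begin{equation}\label{identity}
M(h)=\int_{D_h\triangle\,\Omega_h}|F-h|\,dA .
\end{equation}
\end{lem}

\begin{proof}
By Fubini's theorem and Lemma \ref{period},
\[
\int_{\Omega_h}(h-F)\,dA=\int_0^h\area\Omega_t\,dt=\frac{\pi h^2}{2}=\int_{D_h}(h-|z|^2)\,dA .
\]
Since $G=(h-|z|^2)-(h-F)$, this gives
\[
M(h)=\int_{\Omega_h}(h-F)\,dA-\int_{D_h}(h-F)\,dA .
\]
The contributions of $D_h\cap\Omega_h$ cancel. Finally, $h-F>0$ on $\Omega_h\setminus D_h$, and $h-F\leq0$ on $D_h\setminus\Omega_h$.
\end{proof}

The two steps of this proof are standard in rearrangement theory, where they are called the layer cake formula and the bathtub principle \cite[Chapter 1]{LL}. Li, Wei, Xu and Zhan \cite{LWXZ} also use Lemma \ref{period} on a whole interval of levels, for a different problem about flows of constant vorticity.

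\part{Proof of the main results}\label{proofs}
\setcounter{section}{0}

\section{Proof of Theorem \ref{main}}

Suppose that the origin is isochronous. Since $G$ is a nonzero polynomial, there are points $z_0$ arbitrarily close to $0$ with $G(z_0)\neq0$. Take $h=|z_0|^2$, so that $F(z_0)\neq h$.

On a small disc around $z_0$, the function $F-h$ does not vanish. This small disc thus lies entirely inside $\Omega_h$ or entirely outside it, while the circle $\partial D_h$ cuts it in two. One of the two pieces lies in $D_h\triangle\,\Omega_h$, and \eqref{identity} gives $M(h)>0$.

So $M(h)>0$ for arbitrarily small values of $h$. But by \eqref{moment}, in case a) we have $M(h)<0$ for all small $h>0$, and in case b) we have $M\equiv0$. \qed

\section{Proof of Theorem \ref{first} and of its corollary}

We evaluate \eqref{identity} along rays. On the ray of angle $\theta$, the set $D_h\triangle\,\Omega_h$ is the interval with endpoints $s=S(h,\theta)$ and $s=h$. On it we use the variable $\tau=F-h$, which takes the values $0$ and $G(\sqrt h\,e^{i\theta})$ at these endpoints. As $s\leq2h$, we have $ds=(1+O(\sqrt h))\,d\tau$ uniformly in $\theta$. Integrating $\frac12|\tau|\,ds\,d\theta$ gives
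\[
M(h)=\frac{1+O(\sqrt h)}{4}\int_0^{2\pi}G(\sqrt h\,e^{i\theta})^2\,d\theta .
\]
The lowest part of $G$ has degree $k+1$, so Parseval's formula yields
\[
M(h)=\frac{\pi}{2}\,h^{k+1}\sum_{a+b=k+1}|c_{a,b}|^2+o(h^{k+1}).
\]
Comparing with \eqref{moment} proves Theorem \ref{first}. \qed

\begin{proof}[Proof of Corollary \ref{gaps}]
Suppose that the origin is isochronous, and let $X_k$ be the first nonzero nonlinear component. By Theorem \ref{first}, $X_{2k-1}\neq0$ and $\im p_{j,j}\geq0$ for $j\leq k-1$.

In case i), let $k\in[a_j,b_j]$. Then $b_j<2k-1<2b_j$, so $X_{2k-1}=0$. In case ii), we have $l\leq k-1$, so $\im p_{l,l}\geq0$. In case iii), we have $2k-1>2l$, and $X_{2k-1}\neq0$ forces $2k-1\geq4l-1$. Then $2l-1\leq k-1$, so $\im p_{2l-1,2l-1}\geq0$. Each case is a contradiction.
\end{proof}

\begin{rem}\label{sign}
We have $p_{1,0}=ic_{2,1}$ and $p_{-1,2}=3ic_{0,3}$. For $k=2$, Theorem \ref{first} therefore reads
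\[
p_{1,1}-i\Big(6|p_{1,0}|^2+\frac23|p_{-1,2}|^2\Big)=0 .
\]
The condition in \cite{CP} has the same constants, with $+i$ in place of $-i$. A quick test is $F=x^2+(y+x^2)^2$. It is isochronous, because an area-preserving shear turns it into $x^2+y^2$. Here $c_{2,2}$ is the mean value $\frac38$ of $\cos^4\theta$, so $\im p_{1,1}=\frac34$ is positive.
\end{rem}

\section{Proof of Theorem \ref{counter}}

The construction was suggested by the nontrivial isochronous Hamiltonians of Cima, Ma\~nosas and Villadelprat \cite{CMV}, which are quadratic in $y$. Ours is cubic in $y$. The time along its orbits is a combination of logarithms, as in the Darboux linearizations of \cite{MRT}.

\medskip
\noindent\textbf{Step 1: $H_0$ has an isochronous center at $(1,1)$.} For $x>0$, put
\[
u=x^3y-1,\qquad v=\frac1x-1-\frac32u .
\]
Then $xu=x^4y-x$ and $2xv=2+x-3x^4y$, so that
\[
H_0=K(u,v),\qquad\text{where}\quad K=\tfrac12(1+u)(u^2+v^2).
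\]
We have $du\wedge dv=du\wedge d(1/x)=x\,dx\wedge dy$. Thus $(u,v)$ are local coordinates centered at $(x,y)=(1,1)$. This point is a nondegenerate minimum of $H_0$, hence a center. By the chain rule, the equations of motion are
\[
\dot u=-x\,\partial_vK=-x(1+u)v,\qquad \dot v=x\,\partial_uK .
\]
Near the center, the polar angle $\varphi$ of $(u,v)$ satisfies
\[
\dot\varphi=x\,\frac{u\,\partial_uK+v\,\partial_vK}{u^2+v^2}=x\Big(1+\frac32u\Big)>0 .
\]
By the definition of $v$,
\[
\frac{d}{dt}\big(\varphi-\log(1+u)\big)=x\Big(1+\frac32u+v\Big)=1 .
\]
In one turn along a small orbit, $\varphi$ increases by $2\pi$ and $\log(1+u)$ returns to its initial value. The period is therefore $2\pi$.

\medskip
\noindent\textbf{Step 2: the degree.} The shear $(x,y)\mapsto(x,y+x^m)$ has Jacobian $1$ and sends $(1,0)$ to $(1,1)$. It conjugates the flow of $H_m$ to that of $H_0$, so $(1,0)$ is an isochronous center of $H_m$. Expanding, we find
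\begin{equation}\label{expanded}
8H_0=13x^9y^3-(14x^6+12x^5)\,y^2+(5x^3+4x^2+4x)\,y .
\end{equation}
For $m\geq2$, the leading homogeneous part of $H_m$ is thus $\frac{13}{8}x^{3m+9}$. The vector field has degree $3m+8$, which is even when $m$ is even.

\medskip
\noindent\textbf{Step 3: the resonant coefficient.} Compose $u$ and $v$ with the shear, and take their linear parts at $(1,0)$ as new coordinates. This affine change has Jacobian $1$, and it turns the quadratic part of $H_m$ into $\frac12|z|^2$. The field then has the form \eqref{form}, with the same degree.

By \eqref{expanded}, $\partial_y^3H_m(1,0)=39/4\neq0$. The cubic part of $H_m$ at the center is therefore nonzero in any affine coordinates, that is, $X_2\neq0$. Theorem \ref{first} with $k=2$ gives $\im p_{1,1}>0$. \qed

\part{Conclusion and perspectives}\label{conclusion}
\setcounter{section}{0}

\section{The scope of the argument}

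The proofs of Theorems \ref{main} and \ref{first} use neither the parity nor the finiteness of the degree, and they apply unchanged to real analytic Hamiltonians. They show that a nonlinear isochronous center has a nonzero resonant coefficient, and that the first such coefficient has positive imaginary part. By Theorem \ref{counter}, this remaining case does occur in even degree.

\section{What remains of the conjecture}

The conjecture is true in degrees $2$ and $4$ and false in degrees $14,20,26,\dots$. We do not decide the other even degrees, in particular $6$, $8$, $10$ and $12$.

Dong and Yang \cite[Theorems 1.6 and 1.8]{DY} give two constraints on any further example. If $H$ vanishes at the center, it must factor as $P\overline PR$, with $P$ a complex polynomial vanishing there and $R$ a real one. Its leading part must also have a real linear factor of multiplicity at least $(\deg H+3)/2$. The polynomials $H_m$ satisfy both conditions. It would be interesting to know the least even degree in which an isochronous center exists.

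\end{document}
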